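# Spurious Unanimity and Immunity to Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of priors dilates when every possible piece of news leaves an interval of probabilities at least as wide as before, and some news widens it. Seidenfeld and Wasserman (1993) found the immune sets among the symmetric neighborhoods of the uniform measure. This paper drops symmetry and treats all weakly compact convex sets of equivalent nonatomic priors. We regard the cells of a partition as individuals who reserve judgment, each on the strength of a different prior. A set dilates no act exactly when it is an interval of measures. For events, we give an exact test of immunity and find all upper probabilities of immune sets. Each is generated by two measures and one monotone function $q$ through the equation $y''=qy$. In particular, some immune beliefs are not intervals of measures.

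## I. Introduction

An agent with several priors may know in advance that an observation will leave her less certain, whatever it turns out to be. Her interval of probabilities for an event then lies inside each of her possible updated intervals. This phenomenon, called *dilation*, is a standing difficulty for prior-by-prior updating in statistics (Walley, 1991; Gong and Meng, 2021) and in economics (Gul and Pesendorfer, 2021; Shishkin and Ortoleva, 2023). Which imprecise beliefs can an agent hold without ever being exposed to it?

Seidenfeld and Wasserman (1993) answered this question for neighborhoods of the uniform measure, which treat events of equal measure alike. Their answer is in terms of density ratio classes. Later work examined particular models (Wasserman and Seidenfeld, 1994; Herron, Seidenfeld, and Wasserman, 1997) or asked when a given observation causes dilation (Pedersen and Wheeler, 2019; Obradović and Ziegler, 2026). As far as we know, the problem without symmetry has remained open.

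Our approach comes from preference aggregation. Kurata and Nakamura (2025) study the Pareto\* principle, under which society must withhold a ranking that every individual withholds. They observe that individuals with the same belief set can agree spuriously, because each needs only one prior to justify withholding. With common tastes, they show that the principle holds exactly when every selection of individual priors has a weighted average in the social set. We replace individuals by the cells of a partition, and society by the agent before she hears the news:

> If the agent would withhold a ranking after every possible piece of news,
> then she should withhold it now.

Dilation violates this requirement, and it does so through spurious unanimity. Unlike a society, however, the agent faces every partition at once. This makes the requirement strong enough to determine the shape of her beliefs.

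The paper has three theorems. First, **no act is dilated if and only if the set of priors is an interval of measures** in the sense of DeRobertis and Hartigan (1981).

Second, we turn to events, the setting of Seidenfeld and Wasserman. We give a necessary and sufficient test for an arbitrary set to be immune. It shows that two-cell partitions detect all dilation.

Third, we solve this test. One might expect intervals of measures again, but that is false. **The upper probabilities of immune sets are exactly the upper envelopes of families of intervals that solve $y''=qy$ with $q$ nonincreasing.** The only free data are two measures and the function $q$.

Section II gives two examples, and Section III sets up the model. Section IV states the theorems. Section V considers other updating rules, related results, and the limits of the analysis. The proofs are in the Appendix.

## II. Illustrative Example

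We begin with a standard example (Walley, 1991). A fair coin is independent of an event $G$ whose probability may be anywhere in $[0.2,0.8]$. Let $A$ be the event "heads and $G$, or tails and not $G$." Every prior gives $A$ probability $1/2$. After either outcome of the toss, its probability ranges over $[0.2,0.8]$.

Consider a ticket that costs $0.4$ and pays $1$ on $A$. Before the toss, every prior recommends it. After heads, the agent reserves judgment because $G$ may have probability $0.2$. After tails, she does so because $G$ may have probability $0.8$. Her two future selves agree, but no single prior supports both of their reasons.

Suppose instead that her priors are the normalizations of all measures between two measures $L\le U$. Reasons used on different cells can then be pasted into one measure between $L$ and $U$, so this kind of agreement is never spurious.

Pasting is more than immunity for events requires. Split $[0,1]$ into halves, and consider two intervals of measures with the following densities.

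| | $L$ on the two halves | $U$ on the two halves |
|---|---|---|
| First interval | $1,\ 1$ | $1,\ 4$ |
| Second interval | $7,\ 10$ | $10,\ 28$ |

We will see that their convex hull dilates some act but no event. The reason is a hidden relation between them. From the first row to the second, $U+2L$ is multiplied by one constant and $U-2L$ by another. Our third theorem shows that every immune upper probability is built from changes of this kind.

## III. Model

Let $(S,\Sigma,\mu)$ be a nonatomic probability space. Events are identified up to null sets, and the distance between $A$ and $B$ is $\mu(A\triangle B)$. An event is *nontrivial* if $0<\mu(A)<1$. All measures are absolutely continuous with respect to $\mu$, and finite unless stated otherwise.

A set $M$ of probability measures is *regular* if it is nonempty, convex, and weakly compact in $L^1(\mu)$, and each member is equivalent to $\mu$. Weak compactness corresponds to monotone continuity (Chateauneuf et al., 2005). Equivalence makes updating well defined. Write $\overline P(A)$ and $\underline P(A)$ for the largest and smallest probabilities of $A$ in $M$. Regularity gives $\underline P(A)>0$ for nonnull $A$, and $\overline P(A)\to0$ as $\mu(A)\to0$.

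An *act* is a bounded measurable function, measured in utils. For nonnull $E$, put
$$J(f\mid E)=\Big\{\int f\,dP(\cdot\mid E):P\in M\Big\}.$$
Following Bewley (2002), write $f\succsim_E g$ if $\min J(f-g\mid E)\ge0$. We omit the subscript when $E=S$.

Partitions are finite and have nonnull cells. A partition *dilates* $f$ if $J(f\mid E)\supseteq J(f\mid S)$ for every cell $E$, with strict inclusion for at least one. It dilates an event if it dilates its indicator. The set $M$ is *immune* if no event is dilated.

It is convenient to work with odds. A *pair* $y=(C,D)$ consists of two disjoint nonnull events. It is *full* if $D=C^c$, and its *subpairs* are the pairs $(C',D')$ with $C'\subseteq C$ and $D'\subseteq D$. Define
$$R(y)=\max_{P\in M}\frac{P(C)}{P(D)},\qquad r(y)=\min_{P\in M}\frac{P(C)}{P(D)},\qquad I(y)=[r(y),R(y)].$$
The *width* of $y$ is $\rho(y)=R(y)/r(y)=R(C,D)R(D,C)$. The width of a nontrivial event $A$ is that of $(A,A^c)$. These quantities are continuous in the pair. A dilation of $A$ is a division of $x=(A,A^c)$ into subpairs whose intervals contain $I(x)$, at least one strictly.

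For measures $L\le U$ equivalent to $\mu$, the *interval of measures* $[L,U]$ is $\{m/m(S):L\le m\le U\}$. Its upper odds are $R(C,D)=U(C)/L(D)$. Density ratio classes around a fixed measure are the case $U=kL$.

## IV. Immunity to Dilation

### A. Acts

The following axiom is the principle of Kurata and Nakamura (2025), with cells in the role of individuals.

**Axiom (Pareto\* across News).** For every partition and all acts $f,g$, if $f\not\succsim_E g$ for every cell $E$, then $f\not\succsim g$.

**Theorem 1.** *For a regular set $M$, the following are equivalent:*

1. *Pareto\* across News holds;*
2. *no partition dilates any act;*
3. *$M$ is an interval of measures.*

To see why, split an event and its complement into two parts each. The four parts can be grouped into two cells in two ways that mix the event with its complement. In each grouping, the priors that maximize the odds in the two cells must be combined in one member of $M$. The two groupings together force a prior that maximizes the probability of an event to maximize the odds of all its subpairs. Only intervals of measures have this property.

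### B. Events

An act can be rescaled cell by cell until its conditional intervals coincide. An indicator cannot. For events, it therefore matters which cells are wider than the original event.

Let $x=(A,A^c)$, and let $P^+$ and $P^-$ be any priors that attain $R(x)$ and $r(x)$. For a subpair $y=(C,D)$, put
$$\chi(y)=\frac{P^+(C)P^-(D)}{P^+(D)P^-(C)}.$$
This measures the width of $y$ using only these two priors. Thus $\chi(y)\le\rho(y)$, with equality exactly when $P^+$ attains $R(y)$ and $P^-$ attains $r(y)$.

**Theorem 2.** *For a regular set $M$ and a nontrivial event $A$, the following are equivalent:*

1. *no partition dilates $A$;*
2. *no two-cell partition dilates $A$;*
3. *for every subpair $y$ of $x=(A,A^c)$, the numbers $\rho(y)-\rho(x)$ and $\chi(y)-\rho(x)$ have the same sign (positive, zero, or negative).*

So $M$ is immune exactly when, for each event, the two extreme priors alone decide which news widens it.

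We now describe the beliefs that pass this test. A *flow* consists of an interval $T\subseteq\mathbb R$, possibly a single point, a nonincreasing function $q:T\to[1,\infty)$, and measures $L_t\le U_t$ equivalent to $\mu$, such that
$$\frac{d}{dt}L_t(C)=U_t(C),\qquad \frac{d}{dt}U_t(C)=q(t)L_t(C)$$
for every event $C$. Solutions are locally absolutely continuous, and the equations hold almost everywhere. A flow is determined by $q$ and its two measures at any one time.

**Theorem 3.** *For a regular set $M$ with upper probability $\overline P$, the following are equivalent:*

1. *$\overline P$ is the upper probability of some regular immune set;*
2. *there is a flow such that, for every nontrivial event $A$,*
$$\overline P(A)=\max_{t\in T}\frac{U_t(A)}{U_t(A)+L_t(A^c)}.$$

No symmetry or finite-dimensionality is assumed. Nevertheless, the probability bounds of an immune set depend on an event only through the values of two measures.

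The proof of necessity has two stages. We first show that all events of width $k^2$ are evaluated by one interval of measures. We then compare the intervals for nearby values of $k$. To first order, they can differ only by separate rescalings of $U+kL$ and $U-kL$. Accumulating these changes gives a flow in which $q$ records the width.

The free data are essentially unrestricted.

**Corollary 1.** *Any measures $L_0\le U_0$ equivalent to $\mu$ and any nonincreasing $q:[0,b]\to[1,\infty)$ generate a flow. The closed convex hull of $\bigcup_t[L_t,U_t]$ is regular and immune.*

Indeed, both measures increase with $t$. The order $L_t\le U_t$ persists because
$$(U_t-L_t)'=(q-1)L_t-(U_t-L_t).\tag{1}$$
All members of the hull lie between $L_0/U_b(S)$ and $U_b/L_0(S)$, so the hull is regular. Its immunity is proved in Appendix A.3.

For the example of Section II, take $q=4$. Then $U_t+2L_t$ grows like $e^{2t}$, and $U_t-2L_t$ like $e^{-2t}$. The two multipliers in the table are $8$ and $4$, so the second interval is reached, up to scale, at $b=(\log2)/4$. When $q$ is constant, each ratio $U_t(C)/L_t(D)$ is monotone. The hull of the two intervals therefore has the same odds as the hull of the flow, and it is immune.

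Its upper probability is not that of any interval of measures. Take an event of measure $\varepsilon$ in each half. As $\varepsilon\to0$, their upper odds are asymptotic to $20\varepsilon/17$ and $4\varepsilon$, while those of their union are asymptotic to $5\varepsilon$. For an interval of measures, the third quantity would be asymptotic to the sum of the first two.

## V. Discussion

### A. Other updating rules

Changing the updating rule does not escape Theorem 1 if both unanimity principles are kept. Suppose that each $\succsim_E$ comes from an arbitrary nonempty weakly compact set of priors concentrated on $E$, and that $\succsim$ comes from $M$. Assume Pareto\* across News. Assume also that $f\succsim g$ whenever $f\succsim_Eg$ for every cell of a partition.

If $f\succsim_E0$, the second assumption gives $f1_E\succsim0$. If $f\not\succsim_E0$, then for small $\eta>0$ neither $E$ nor $E^c$ ranks
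$$h=(f+\eta)1_E-\eta\,\underline P(E)1_{E^c}$$
weakly above $0$. Hence $h\not\succsim0$, and so $f1_E\not\succsim0$. Thus $\succsim_E$ is the prior-by-prior update, and $M$ is an interval of measures.

### B. Related characterizations

Theorem 1 has several relatives. Roorda and Schumacher (2007) study the corresponding consistency condition for a fixed filtration. Under law invariance, similar conditions lead to expectiles (Weber, 2006; Delbaen et al., 2016). Grant, Kajii, and Polak (2000) derive implicit additivity from a weak sure-thing principle. Bellini et al. (2024) obtain the lower expectations of intervals of measures, which they call duet expectiles, from an axiom on disappointment. These results concern acts, and they do not yield the additional beliefs found in Theorem 3.

### C. Scope

Theorem 3 lists the upper probabilities of immune sets and supplies an immune set for each. Different sets can share an upper probability, and it is Theorem 2 that decides whether a particular one is immune. We do not treat spaces with atoms or priors with different null sets. Nor do we classify immunity to *strict* dilation, in which both bounds must move in every cell. Every set that is immune in our sense is also immune to strict dilation.

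## APPENDIX

We use Lyapunov's theorem in the following form. Given finitely many signed measures $\nu_i$ and a measurable $\varphi:S\to[0,1]$, some event $E\subseteq\{\varphi>0\}$ satisfies $\nu_i(E)=\int\varphi\,d\nu_i$ for all $i$. The joint range of the $\nu_i$ is compact and convex.

Fix a finite list of measures that includes $\mu$, and a finite list of events.

- An *$(\alpha,\beta)$-copy* of $(C,D)$ is a subpair $(C',D')$ with $\nu(C')=\alpha\nu(C)$ and $\nu(D')=\beta\nu(D)$ for every listed $\nu$.
- An *$\varepsilon$-slice* is an event $W$ with $\nu(W\cap G)=\varepsilon\nu(G)$ for every listed $\nu$ and every $G$ in the algebra generated by the listed events.

Copies exist for all $\alpha,\beta\in(0,1]$. There are $n$ disjoint $\varepsilon$-slices whenever $n\varepsilon\le1$. The lists always contain the finitely many measures and events in use when the copy or slice is chosen.

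### A.1 Proof of Theorem 1

*(3) implies (1).* Each cell $E$ has a measure $m_E$ between $L$ and $U$ with $\int_E(f-g)\,dm_E<0$. The measure $\sum_E1_Em_E$ lies between $L$ and $U$ and shows that $f\not\succsim g$.

*(1) implies (2).* Suppose that $f$ is dilated. Replacing $f$ by $-f$ if necessary, assume that some cell $E$ has $\min J(f\mid E)<c:=\min J(f\mid S)$. For small $\eta>0$, no cell ranks
$$h=f-c+\eta1_E-\eta\,\underline P(E)1_{E^c}$$
weakly above $0$. But $h\succsim0$, contrary to (1).

*(2) implies (3).* Let $C,D,C',D'$ partition $S$. We claim that one prior attains both $R(C,D)$ and $R(C',D')$. This is clear if either pair has width $1$. Otherwise, choose $a,a'>0$ so that
$$f=a\big(1_C-R(C,D)1_D\big)+a'\big(1_{C'}-R(C',D')1_{D'}\big)$$
has conditional interval $[-1,0]$ on both $C\cup D$ and $C'\cup D'$. Without a common maximizer, $J(f\mid S)\subseteq[-1,0)$, which is a dilation.

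A common maximizer $P_0$ gives $R(C,D)R(C',D')\le R(C,D')R(C',D)$. Exchanging $D$ and $D'$ gives equality, so $P_0$ attains all four bounds. For any $Q\in M$, the ratios $Q(\cdot)/P_0(\cdot)$ at $C$ and $C'$ are therefore at most those at $D$ and $D'$. If $Q$ maximizes the probability of $C\cup C'$, all four ratios are equal, and $Q$ attains $R(C,D)$.

For each nontrivial $A$, choose $P_A$ attaining $\overline P(A)$. The preceding paragraph shows that
$$\operatorname*{ess\,sup}_{A}\frac{dQ}{dP_A}\le\operatorname*{ess\,inf}_{A^c}\frac{dQ}{dP_A}\qquad(Q\in M).\tag{2}$$
If $A\subseteq B$, applying (2) in both directions shows that $P_A$ and $P_B$ are proportional on $A\cup B^c$.

Take nontrivial events $A_n$ decreasing to a null set. After rescaling, the restrictions of $P_{A_n}$ to $A_n^c$ are consistent and define a $\sigma$-finite measure $L$. For nontrivial $A$ and large $n$, comparison through $A\cup A_n$ shows that $P_A$ is proportional to $L$ on $(A\cup A_n)^c$. The same then holds on $A^c$. Applying this to an event and its complement shows that $L$ is finite.

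Rescale each $P_A$ to equal $L$ on $A^c$. Then $P_A=P_B$ on $A$ whenever $A\subseteq B$. Hence any two of these measures agree on the intersection of their events, and there is a measure $U$ with
$$P_A=1_AU+1_{A^c}L\qquad\text{for every nontrivial }A.$$

By (2), each $Q\in M$ satisfies $Q(C)/Q(D)\le U(C)/L(D)$ for all pairs. Since $\mu$ is nonatomic, this gives $\operatorname{ess\,sup}dQ/dU\le\operatorname{ess\,inf}dQ/dL$. Thus $L\le U$ and $M\subseteq[L,U]$.

Conversely, $M$ contains the normalization of every $1_AU+1_{A^c}L$, the trivial cases following by closedness. Suppose that $\int f\,dP\le0$ on $M$. Taking $A=\{f>0\}$ shows that $\int f\,dm\le0$ whenever $L\le m\le U$. Separation gives $[L,U]\subseteq M$. ∎

### A.2 Proof of Theorem 2

Clearly (1) implies (2).

*(2) implies (3).* Since $\chi(y)\le\rho(y)$, it suffices to show that $\chi(y)\le\rho(x)\le\rho(y)$ forces both equalities. Put $p^\pm=P^\pm(C)/P^\pm(D)$. The intervals
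$$\Big[\frac{r(x)}{p^-},\frac{R(x)}{p^+}\Big]\quad\text{and}\quad\Big[\frac{R(x)}{R(y)},\frac{r(x)}{r(y)}\Big]$$
are nonempty. They have a common point $s$, because $p^-\ge r(y)$ and $p^+\le R(y)$.

Take an $(\alpha,\beta)$-copy $y'$ of $y$ with $\alpha/\beta=s$ and $\alpha,\beta<1$, listing $P^\pm$ and two priors that attain the bounds of $y$. Then $I(y')\supseteq sI(y)\supseteq I(x)$. On $y'$, the odds under $P^+$ are at most $R(x)$, and those under $P^-$ are at least $r(x)$. The reverse inequalities hold on the rest of $x$, whose interval therefore also contains $I(x)$.

By (2), both intervals equal $I(x)$. This gives $\rho(y)=\rho(x)$, $sp^+=R(x)$, and $sp^-=r(x)$. Hence $\chi(y)=\rho(x)$.

*(3) implies (1).* Define signed measures
$$X=P^+(\cdot\mid A)-P^+(\cdot\mid A^c),\qquad Y=P^-(\cdot\mid A^c)-P^-(\cdot\mid A).$$
Let $y=(C,D)$ be a subpair, and put $E=C\cup D$. Then $X(E)$ has the sign of $p^+-R(x)$, and $Y(E)$ has the sign of $r(x)-p^-$. Suppose that $I(y)\supseteq I(x)$ and $(X+Y)(E)\le0$. We show that $(X+Y)(E)=0$ and $I(y)=I(x)$.

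Assume that $Y(E)>0$, and let $P$ attain $R(y)$. For small $\varepsilon$, choose a subpair $y'$ whose components have the same masses under $P,P^+,P^-$ as the functions $\varepsilon(1_C+Y(E)1_A)$ and $\varepsilon1_D$. On the union of its components, $Y=0$ and $X\le0$. Thus $\chi(y')\le\rho(x)$. But its odds exceed $R(x)$ under $P$ and equal $r(x)$ under $P^-$. So $\rho(y')>\rho(x)$, contrary to (3).

Exchanging $A$ and $A^c$ rules out $X(E)>0$. Hence $X(E),Y(E)\le0$, and $\chi(y)\le\rho(x)\le\rho(y)$. By (3), both are equalities, which proves the claim.

Now suppose that the interval of every cell of a partition contains $I(x)$. Then $X+Y$ is nonnegative at every cell, and its total mass is zero. It thus vanishes at every cell, and every cell has interval $I(x)$. ∎

### A.3 Proof of Theorem 3: Sufficiency

Given a flow and a pair $(C,D)$, put
$$\Pi(t)=L_t(C)L_t(D),\qquad\Psi(t)=U_t(C)U_t(D),\qquad\Gamma=q\Pi-\Psi.$$
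Then $\Pi'>0$ and, for every constant $c$,
$$(c\Pi-\Psi)'=(c-q)\Pi'.\tag{3}$$
Using (3) on $[s,t]$ with $c=q(t)$ shows that $\Gamma$ is nonincreasing. The derivative of $U_t(C)/L_t(D)$ is $\Gamma/L_t(D)^2$. Since $\Gamma$ is symmetric in $C$ and $D$, this ratio and $U_t(D)/L_t(C)$ rise and fall together.

Assume statement (2). Suppose that $q$ is constant on some $[t_1,\infty)\subseteq T$. Then $\Gamma$ is constant there, and it is nonpositive for every full pair because the maximum is attained. Cutting $T$ at $t_1$ changes no maximum. We may therefore assume that $T$ is bounded above or that $q$ is not eventually constant.

Let $\widehat M$ be the closed convex hull of $\bigcup_t[L_t,U_t]$. Its upper probability is $\overline P$. It is therefore uniformly integrable and its members are equivalent to $\mu$, so it is regular. For this set,
$$R(C,D)=\sup_t\frac{U_t(C)}{L_t(D)},\qquad\rho(C,D)=\sup_t\frac{\Psi(t)}{\Pi(t)}.$$

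Fix a full pair $x=(A,A^c)$ of width $k^2$, with its maximum attained at $t^*$. Its function $\Gamma$ is nonnegative before $t^*$ and nonpositive after it, and $\Psi(t^*)=k^2\Pi(t^*)$. Since $q$ is monotone, $q\ge k^2$ before $t^*$ and $q\le k^2$ after it. Take $P^+$ and $P^-$ proportional to $1_AU_{t^*}+1_{A^c}L_{t^*}$ and $1_AL_{t^*}+1_{A^c}U_{t^*}$.

Now let $\Pi$ and $\Psi$ refer to a subpair $y$. Then $\chi(y)=\Psi(t^*)/\Pi(t^*)$. By (3), the function $k^2\Pi-\Psi$ takes its minimum value $\varepsilon$ at $t^*$. If $\varepsilon<0$, then $\rho(y)>k^2$. If $\varepsilon=0$, then $\rho(y)=k^2$.

If $\varepsilon>0$, then $\Psi/\Pi\le k^2-\varepsilon/\Pi$, and $\Pi$ is bounded on any part of $T$ that is bounded above. If $T$ is unbounded above, choose $t_1$ with $q(t_1)<k^2$. For $t\ge t_1$, equation (3) gives
$$\frac{\Psi(t)}{\Pi(t)}\le\max\Big\{\frac{\Psi(t_1)}{\Pi(t_1)},\,q(t_1)\Big\}<k^2.$$
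In either case $\rho(y)<k^2$. By Theorem 2, $\widehat M$ is immune. ∎

### A.4 Proof of Theorem 3: Necessity

We may assume that $M$ itself is immune.

Call a pair *good* if it is a subpair of a full pair of the same width. Full pairs are good, and so are reversals of good pairs. By Theorem 2, the extreme priors $P^\pm$ of the containing full pair attain the bounds of a good pair $y$. We always list these two priors when copying $y$. Theorem 2 then shows that every $(\alpha,\beta)$-copy of $y$ is good and has interval $(\alpha/\beta)I(y)$.

Let $V$ be a finite-dimensional space of signed measures on a nonatomic space. A *zero* of $V$ is an event to which all its members assign $0$. An *anchor* is a zero on which no nonzero member vanishes identically. The next lemma is a standard consequence of convexity of the range. Mongin (1995) uses this type of argument to aggregate probabilities.

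**Lemma 1.** *Suppose that $V$ has an anchor. If a signed measure $\lambda$ is nonpositive at every zero of $V$, then $\lambda\le\theta$ for some $\theta\in V$. If $\lambda$ vanishes at every zero, then $\lambda\in V$.*

*Proof.* Let $\nu$ be the vector measure formed by a basis of $V$. Its range on the anchor is convex, symmetric about $0$, and full-dimensional. So $0$ is interior to the range of $\nu$. The function $z\mapsto\max\{\lambda(E):\nu(E)=z\}$ is concave and vanishes at $0$. A supergradient $a$ at $0$ gives $\lambda\le a\cdot\nu$.

For the second claim, the first gives $\theta'\le\lambda\le\theta$ with $\theta,\theta'\in V$. The nonnegative measure $\theta-\theta'$ vanishes on the anchor, so it is zero. ∎

Call $k$ *rich* if there is $\delta>0$ with the following property: whenever $C,D$ are disjoint and $\mu(C\cup D)<\delta$, some event of width $k^2$ contains $C$ and is disjoint from $D$. Let
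$$K=\Big(\inf_A\sqrt{\rho(A,A^c)},\ \sup_A\sqrt{\rho(A,A^c)}\Big).$$

Every $k\in K$ is rich. To see this, choose $A_0,A_1$ with widths below and above $k^2$, and replace each $A_i$ by $(A_i\cup C)\setminus D$. For small $\delta$, the two inequalities persist. Take an increasing family of $s$-slices $W_s$ for $\mu$, with $0\le s\le1$. The events $(A_1\cap W_s)\cup(A_0\setminus W_s)$ are nontrivial and vary continuously, so one of them has width $k^2$.

The same replacement shows that $k$ is rich if the events of width $k^2$ form a set with nonempty interior.

**Lemma 2.** *If $k$ is rich, there are measures $L\le U$ equivalent to $\mu$ with the following property. For every good pair $y=(C,D)$ and every event $G$, the measure $m_G=1_GU+1_{G^c}L$ satisfies*
$$0\le m_G(C)\le R(y)\,m_G(D).\tag{4}$$
*The last inequality is an equality when $\rho(y)=k^2$ and $G=C$.*

*Proof.* Let $\mathcal X$ be the set of full pairs of width $k^2$. For $x=(A,A^c)\in\mathcal X$, choose extreme priors $P^\pm$, and let $V_x$ be spanned by
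$$\xi=(1_A-k1_{A^c})P^+,\qquad\eta=(k1_A-1_{A^c})P^-.$$
By Theorem 2, a nonnull $E$ is a zero of $V_x$ exactly when $(A\cap E,\,E\setminus A)$ is a pair with interval $[1/k,k]$. Say that two full pairs *agree on* $E$ if they divide $E$ in the same way. If two members of $\mathcal X$ agree on $E$, their spaces thus have the same zeros inside $E$.

Each $V_x$ has an anchor. Choose finitely many events whose masses distinguish its members. In each atom of the algebra generated by them and $A$, take a proportional part, using fraction $\alpha$ inside $A$ and $\beta$ outside, with $\alpha/\beta=k/R(x)$. The union of these parts is an anchor. Likewise, the intersection of an anchor with a suitable slice is an anchor. So every anchor contains disjoint anchors of arbitrarily small measure.

*Step 1: comparing two spaces.* Choose $x^*\in\mathcal X$ such that $V=V_{x^*}$ has the largest possible dimension. Suppose that $x,x'\in\mathcal X$ agree on $E$, that $\dim V_{x'}=\dim V$, and that $E$ contains an anchor $E_0$ of $V_{x'}$.

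Lemma 1, applied on $E_0$, gives $V_{x'}|_{E_0}\subseteq V_x|_{E_0}$. By maximality, $\dim V_x=\dim V$ and $E_0$ is an anchor of $V_x$. Applying Lemma 1 on $E$ in both directions now gives $V_x|_E=V_{x'}|_E$.

Call $x\in\mathcal X$ *anchored* if it agrees with $x^*$ on an anchor of $V$. For such $x$, every $\theta\in V$ has a unique counterpart $\theta_x\in V_x$ that equals $\theta$ wherever $x$ and $x^*$ agree. The map $\theta\mapsto\theta_x$ is a linear isomorphism.

*Step 2: gluing.* Let $x,x'$ be anchored, by small anchors $E,E'$. Let $Z$ be a small event on which $x$ and $x'$ agree. By richness, some $x''\in\mathcal X$ agrees with $x^*$ on $E\cup E'$ and with $x,x'$ on $Z$. These prescriptions are consistent where they overlap.

By Step 1, $\theta_x$ coincides on $E\cup Z$ with a member of $V_{x''}$. That member equals $\theta$ on $E$, so it is $\theta_{x''}$. The same holds for $x'$. Hence $\theta_x=\theta_{x'}$ on $Z$, and therefore wherever $x$ and $x'$ agree.

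Take two disjoint small anchors of $V$. Partition $S$ into finitely many small events, each missing one of them. By richness, each of these events lies in the first component of one anchored pair and in the second component of another. There are therefore signed measures $U^\theta,L^\theta$, linear in $\theta$, such that
$$\theta_x=1_AU^\theta-k1_{A^c}L^\theta\qquad\text{for every anchored }x=(A,A^c).\tag{5}$$

*Step 3: choosing $\theta$.* Consider finitely many instances $(y_i,G_i)$ of (4), including the stated equalities. Choose small disjoint slices $W_0,W_1,\dots,W_n$, listing $U^\theta$ and $L^\theta$ for a basis of $V$. By richness, some $x\in\mathcal X$ agrees with $x^*$ on an anchor inside $W_0$, and its first component $A$ satisfies $A\cap W_i=G_i\cap W_i$ for $i\ge1$.

The measure $\xi$ of $x$ is a positive multiple of $\theta_x$ for some unit vector $\theta\in V$. By (5), $P^+$ is proportional on $W_i$ to $1_{G_i}U^\theta+1_{G_i^c}L^\theta$. The part of $y_i$ inside $W_i$ has interval $I(y_i)$. This gives (4) for $(U^\theta,L^\theta)$. If $\rho(y_i)=k^2$ and $G_i=C_i$, that part is a subpair of $x$ of the same width. Then $P^+$ attains its upper odds, which gives equality.

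All these conditions are closed in $\theta$. By compactness of the unit sphere, one $\theta$ satisfies them all. Put $(U,L)=(U^\theta,L^\theta)$.

*Step 4: positivity and order.* By (4) for full pairs, each $m_G$ is nonnegative and is either zero or equivalent to $\mu$. By (5) for $x^*$, the measures $U$ and $L$ are not both zero. Taking a nontrivial $G$ then shows that both are equivalent to $\mu$.

Finally, every small event $Z$ lies in some event $A$ of width $k^2$. Comparing $G=A\setminus Z$ with $G=A$ in (4) gives $L(Z)\le U(Z)$. ∎

If all nontrivial events have the same width $k^2$, then $k$ is rich. Lemma 2 gives $R(A,A^c)=U(A)/L(A^c)$, and the theorem holds with $T$ a single point.

From now on, assume that $K\ne\emptyset$. For $k\in K$, fix $(U_k,L_k)$ as in Lemma 2, scaled so that $L_k(S)=1$. Put
$$\sigma_k=U_k-kL_k,\qquad\tau_k=U_k+kL_k,$$
$$b_k(C,D)=U_k(C)U_k(D)-k^2L_k(C)L_k(D).$$
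By (4), the normalizations of $L_k$, $U_k$, and $\tau_k$ lie between $\underline P$ and $\overline P$.

**Lemma 3.**

*(a) For every $k$, the set of events of width $k^2$ has empty interior.*

*(b) Let $k\in K$. For any finite list of measures, every pair $y$ has an $(\varepsilon,\varepsilon)$-copy $y'$ inside a full pair of width $k^2$ such that $\rho(y')-k^2$ has the sign of $b_k(y)$. In particular, if $y$ is good, then $\rho(y)-k^2$ has the sign of $b_k(y)$.*

*Proof.* Keep the notation of Lemma 2. For $\theta,\theta'\in V_x$ and a subpair $(C,D)$ of $x$, write
$$[\theta,\theta']=\theta'(C)\theta(D)-\theta(C)\theta'(D).$$
As a function of the subpair, this is a constant multiple of
$$[\xi,\eta]=P^+(C)P^-(D)-k^2P^+(D)P^-(C).$$
By Theorem 2, the latter has the sign of $\rho(C,D)-k^2$.

(a) Suppose that the interior is nonempty. Then $k$ is rich. Some $x\in\mathcal X$ contains a small copy of a full pair of another width, so $[\xi,\eta]$ is not identically zero. Thus $\dim V=2$. For a basis $\theta,\theta'$ of $V$, put
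$$\omega(A)=U^\theta(A)L^{\theta'}(A^c)-U^{\theta'}(A)L^\theta(A^c).$$
Place a copy of $(A,A^c)$ inside an anchored pair, as in Step 3. Equation (5) shows that $A$ has width $k^2$ exactly when $\omega(A)=0$.

Let $A$ be an interior point, and let $A'$ be any nontrivial event. For $s$-slices $W_s$, the value of $\omega$ at $(A'\cap W_s)\cup(A\setminus W_s)$ is a polynomial in $s$. It vanishes for small $s$, so $\omega(A')=0$. All widths are then equal, contrary to $K\neq\emptyset$.

(b) Choose a full pair $y_0$ of width below $k^2$. By richness, some $x=(A,A^c)\in\mathcal X$ contains copies of $y$ and $y_0$, taken in disjoint slices. Consider
$$\theta=1_AU_k-k1_{A^c}L_k,\qquad\theta'=k1_AL_k-1_{A^c}U_k.$$
Each nonnull zero of $V_x$ gives a good pair with interval $[1/k,k]$. The equality in Lemma 2, for this pair and its reversal, shows that $\theta$ and $\theta'$ vanish at that zero. By Lemma 1, both belong to $V_x$.

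Hence $b_k=[\theta,\theta']$ is a constant multiple of $[\xi,\eta]$ on subpairs of $x$. Both are negative on the copy of $y_0$, the first by (4). So the constant is positive. ∎

There are events both wider and narrower than $k^2$. By Lemma 3(b), $\sigma_k$ therefore takes both signs. In particular, there is an event $C$ with $\sigma_k(C)=0$ on which $\sigma_k$ does not vanish identically.

**Lemma 4.** *For all $k,l\in K$, there are real numbers $\pi,\gamma$ such that*
$$2U_l\le\pi\tau_k+\gamma\sigma_k,\qquad2kL_l\ge\pi\tau_k-\gamma\sigma_k.\tag{6}$$
*In particular, $U_l-kL_l\le\gamma\sigma_k$. If $k<l$, then $\gamma>0$.*

*Proof.* Work on the disjoint union of two copies of $S$, whose events we write as $(C,D)$. Consider the space spanned by
$$U_k(C)-kL_k(D)\quad\text{and}\quad kL_k(C)-U_k(D).$$
The event $C$ described just above gives an anchor $(C,C)$.

Let $(C,D)$ be a nonnull zero. Intersecting $C$ and $D$ with disjoint slices of equal size gives a pair with $b_k=0$. By Lemmas 3(b) and 2, it has a good copy with upper odds $k$. Applying (4) at level $l$ to this copy gives $U_l(C)-kL_l(D)\le0$.

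Lemma 1 now yields $a_1,a_2$ with
$$U_l\le a_1U_k+a_2kL_k,\qquad kL_l\ge a_1kL_k+a_2U_k.$$
This is (6), with $\pi=a_1+a_2$ and $\gamma=a_1-a_2$.

For $k<l$, take a nonnull $C$ with $\sigma_l(C)=0$ and split it into proportional halves. This pair has $b_l=0$, so it has a good copy of width $l^2$. Hence $b_k>0$ on it, which means that $\sigma_k(C)>0$. Since $(l-k)L_l(C)\le\gamma\sigma_k(C)$, we get $\gamma>0$. ∎

**Lemma 5.** *There are a flow and a nonincreasing map $t:K\to T$ such that $(U_k,L_k)$ is a positive multiple of the value of the flow at $t(k)$. Moreover, $q\ge k^2$ before $t(k)$ and $q\le k^2$ after it.*

*Proof.* Fix a choice of $(\pi,\gamma)$ for each $(k,l)$. Write $z_k=(U_k,L_k)$, and use the total variation norm. In Steps 1–3, levels range over a compact interval $[k_1,k_2]\subset K$, and all constants depend only on that interval.

*Step 1: uniform bounds.* Inequality (4), for one full pair and its reversal, bounds $\|z_k\|$. Fix an event $A$ of width below $k_1^2$. By (4), one of $N=A$ and $N=A^c$ satisfies $U_k(N)/L_k(N)\le\sqrt{\rho(A,A^c)}$. Since $L_k(N)\ge\underline P(N)$, we have $\sigma_k(N)\le-c$ for a constant $c>0$.

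For any $l>k$ in $K$, evaluating (6) at $N$ gives
$$\gamma\le k/c,\qquad\pi\ge2\underline P(N)/\tau_k(N).\tag{7}$$

Fix $k_3\in K$ above $k_2$, and a nonnull event $C$ with $\sigma_{k_3}(C)=0$. Lemma 4 gives $(k_3-k)L_{k_3}(C)\le\gamma\sigma_k(C)$. By (7), $\sigma_k(C)$ is bounded below by a positive constant.

The positive and negative parts of $\sigma_k$ thus have masses bounded above and away from zero. Hence there is a positive function $\varphi_k$, uniformly bounded above and away from zero, with $\int\varphi_k\,d\sigma_k=0$.

*Step 2: from one level to another.* Let $k<l$, and put $e=\gamma\sigma_k-(U_l-kL_l)$. By (6),
$$e\ge0,\qquad|U_l+kL_l-\pi\tau_k|\le e.\tag{8}$$
Lemma 4 with the levels exchanged gives $\sigma_k-(l-k)L_k\le\gamma'\sigma_l$ for some $\gamma'$. The second inequality in (6) gives $2k(\gamma L_k-L_l)\le(\gamma-\pi)\tau_k$. Since $\gamma>0$, these combine to
$$0\le e\le(\gamma\gamma'-1)\sigma_l+\frac{(l-k)(\gamma-\pi)}{2k}\,\tau_k.$$
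Integrating $\varphi_l$ removes the first term on the right. Therefore
$$\gamma\ge\pi,\qquad\|e\|=O\big((l-k)(\gamma-\pi)\big).$$

By (7), we can write $\gamma=a\exp(kh)$ and $\pi=a\exp(-kh)$. Here $h=h(k,l)\ge0$ is bounded, and $a$ is bounded above and away from zero. Let $\Phi_k(s)$ be the solution operator of $L'=U$, $U'=k^2L$ over time $s$. It multiplies $U+kL$ by $\exp(ks)$ and $U-kL$ by $\exp(-ks)$. So (8) gives
$$a^{-1}z_l=\Phi_k(-h)z_k+O\big((l-k)h\big).\tag{9}$$

*Step 3: the total time is bounded.* With $C$ from Step 1, put $w_k=\sigma_k(C)/\tau_k(C)$. These numbers lie between a positive constant and $1$. By (7) and (8),
$$w_l=\exp(2kh)\,w_k+O(l-k).$$
Hence $h\le c_1(w_l-w_k)+c_2(l-k)$ for constants $c_1,c_2$. Along any increasing chain $\kappa_0<\dots<\kappa_n$, the numbers $h_j=h(\kappa_j,\kappa_{j+1})$ therefore have a bounded sum.

Since $\|z_k\|\ge1$, the error in (9) is also a relative error of the same order. We also have $\|\Phi_k(-h)\|\le1+O(h)$. Iterating (9) shows that a positive multiple of $z_{\kappa_n}$ equals
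$$\Phi_{\kappa_{n-1}}(-h_{n-1})\cdots\Phi_{\kappa_0}(-h_0)\,z_{\kappa_0}+O\Big(\max_j(\kappa_{j+1}-\kappa_j)\Big).\tag{10}$$

*Step 4: the limit.* Fix $k_0\in K$. For a finite set $F\subset K$ containing $k_0$, put $t_F(k_0)=0$. For consecutive $k<l$ in $F$, require $t_F(l)=t_F(k)-h(k,l)$, and put $q_F=k^2$ between these two times.

Direct the sets $F$ by inclusion. By Step 3 and Tychonoff's theorem, along a subnet $t_F(k)$ converges to a finite limit $t(k)$ for every $k$. The map $t$ is nonincreasing. Let $T$ be the convex hull of $t(K)$. In the interior of $T$, define
$$q(s)=\sup\{k^2:t(k)>s\}.$$
Use one-sided limits at endpoints that belong to $T$. If $T$ is a point, put $q=1$. This function is finite and nonincreasing, and it satisfies the inequalities in the lemma.

We have $q_F(s)\to q(s)$ at every interior $s$ for which $t^{-1}(s)$ has at most one point. This covers all but countably many $s$. The functions are monotone, so they converge in $L^1$ on compact subintervals of the interior. Between $t_F(l)$ and $t_F(k)$, they are bounded by $l^2$.

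The product in (10), for the chain $F\cap[k,l]$, thus converges to the solution operator of $L'=U$, $U'=qL$ from $t(k)$ to $t(l)$. The error tends to zero. Consequently, the solution with value $z_{k_0}$ at time $0$ is a positive multiple of $z_k$ at every $t(k)$.

Every point of $T$ lies at or after some $t(k)$. By (1), positivity and the order $L\le U$ persist forward in time. So this solution is a flow. ∎

**Lemma 6.** *Every nontrivial event has width $k^2$ for some $k\in K$.*

*Proof.* Suppose that $A$ has the smallest width. By Lemma 5, all $\sigma_k$ and $\tau_k$ lie in a space of dimension at most two. Along some sequence $k\downarrow\inf K$, we thus have
$$\sigma_k/\|\sigma_k\|\to\sigma\ne0,\qquad\tau_k/\tau_k(S)\to\tau.$$
The probability measure $\tau$ is at least $\underline P$, so it is equivalent to $\mu$. Put
$$\beta(C)=\sigma(C)\tau(C^c)+\sigma(C^c)\tau(C).$$
This is the limit of positive multiples of $b_k(C,C^c)$. By Lemma 3(b), $\beta(A)\le0$, and $\beta(C)\ge0$ for every event wider than $A$. By Lemma 3(a), such events are dense. So $\beta\ge0$ everywhere and $\beta(A)=0$.

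Let $A'\subset A$ carry half of its mass under both $\sigma$ and $\tau$. Since $\beta(A)=0$, we have $\beta(A')=\sigma(A)\tau(A)/2$. Thus $\sigma(A)\ge0$, and likewise $\sigma(A^c)\ge0$. Now $\beta(A)=0$ forces both to vanish, so $\sigma(S)=0$.

It follows that $\beta(C)=\sigma(C)(1-2\tau(C))$. Hence $\sigma(C)\ge0$ whenever $\tau(C)<1/2$. Then $\sigma$ is a nonnegative measure of total mass zero, contrary to $\sigma\neq0$.

If $A$ has the largest width, use $k\uparrow\sup K$ and replace $\sigma$ by $-\sigma$. ∎

To finish, let $A$ be nontrivial. By Lemma 6, it has width $k^2$ with $k\in K$. By Lemma 2,
$$R(A,A^c)=\frac{U_k(A)}{L_k(A^c)},\qquad b_k(A,A^c)=0.$$
Define $\Pi,\Psi,\Gamma$ for this pair and the flow of Lemma 5, as in A.3. Then $k^2\Pi-\Psi$ vanishes at $t(k)$. For $s<t(k)$, equation (3) with $c=k^2$ gives $\Gamma(s)\ge0$. For $s>t(k)$, equation (3) with $c=q(s)$ gives $\Gamma(s)\le0$.

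The upper odds of $A$ along the flow are therefore largest at $t(k)$, where they equal $R(A,A^c)$. Converting odds to probabilities gives statement (2) of Theorem 3. ∎
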